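\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\f}{\mathfrak}
\newcommand{\g}{\f g}
\newcommand{\s}{\f s}
\newcommand{\gl}{\f{gl}}
\newcommand{\fsl}{\f{sl}}
\newcommand{\psl}{\f{psl}}
\newcommand{\osp}{\f{osp}}
\newcommand{\spe}{\f{spe}}
\newcommand{\psq}{\f{psq}}
\newcommand{\fsq}{\f{sq}}
\newcommand{\cU}{\mathcal U}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
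\DeclareMathOperator{\tr}{tr}

\title[Primitive supermanifolds and Dynkin's theorem]{Primitive supermanifolds and Dynkin's maximality theorem for simple Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\s$ be a finite dimensional simple complex Lie superalgebra, of basic, strange or Cartan type, and $V$ an irreducible $\s$-module which is not induced from a proper subalgebra. We describe the Lie superalgebras lying between $\s$ and $\gl(V)$. Apart from ten types of inclusions and one family of tensor products, each of them either normalizes $\s$ or contains one of $\fsl(V)$, $\osp(V)$, $\spe(V)$, $\fsq(V)$. We deduce exactly when the normalizer of $\s$ is the only maximal subalgebra containing $\s$ in the smallest of these four. This is the analogue for Lie superalgebras of Dynkin's theorem on simple irreducible subalgebras, and it solves a problem left open by I.~Shchepochkina.
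\end{abstract}

\maketitle

\section{Introduction}

A homogeneous manifold $G/H$ is \emph{primitive} if the Lie algebra of $H$ is maximal in that of $G$. The classification of these manifolds reduces to that of the maximal subalgebras of simple Lie algebras. The parabolic ones give the nonlinear manifolds of Kobayashi, Nagano and Ochiai. Most of the others come from a theorem of E.~B.~Dynkin \cite{Dy}: apart from an explicit list of exceptions, a simple Lie algebra acting irreducibly on $V$ is maximal in $\fsl(V)$, $\f{so}(V)$ or $\f{sp}(V)$.

For supermanifolds, the infinite dimensional primitive Lie superalgebras were classified in \cite{CK} and the finite dimensional nonlinear irreducible graded ones in \cite{AS}. Maximal graded subalgebras of vectorial and exceptional superalgebras are studied in \cite{LS,LL}. The role of the classical Lie algebras is played by
\[
\fsl(V),\qquad \osp(V),\qquad \spe(V),\qquad \fsq(V),
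\]
which we call the \emph{matrix superalgebras of $V$}. Their non-simple irreducible maximal subalgebras are the subject of I.~Shchepochkina's paper \cite{Sh}, written in answer to a question of A.~L.~Onishchik and D.~Leites.

Let now $\s\subset\gl(V)$ be simple and irreducible. If $V$ is \emph{induced} from a proper subalgebra, then $\s$ lies in a superalgebra $\gl(V_0)\otimes\La(N)\niplus W(N)$, and it is observed in \cite{Sh} that such an $\s$ is, as a rule, not maximal. The case of all other modules is stated there as an open problem. These modules include the atypical modules of $\fsl(m|n)$ and $\osp(2|2n)$, and \emph{all} irreducible modules of $\osp(m|2n)$ with $m\ne2$, of $\psq(n)$ and of the exceptional superalgebras (Remark \ref{r:ind}). We solve this problem.

\begin{theorem}\label{t:main}
Let $\s\subset\gl(V)$ be a simple Lie superalgebra with $\s_\od\neq0$, and assume that the $\s$-module $V$ is irreducible and not induced. Let $\s\subset\f l\subset\gl(V)$ be any subalgebra and $\g$ the ideal of $\f l$ generated by $\s$. Then, up to duality and change of parity of $V$, one of the following holds:
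\begin{itemize}
\item[(I)] $\g=\s$;
\item[(II)] $\g$ is a matrix superalgebra of $V$;
\item[(III)] $(\s,\g,V)$ is isomorphic to a triple of Table \ref{tab};
\item[(IV)] $\s=\psq(n)$ with $n$ even, $V$ has highest weight $\rho-\frac1n(1,\dots,1)+\e_1$, and $\g$ is a sum of two commuting ideals which preserves a tensor decomposition $V=V'\circledcirc\C^{n|n}$.
\end{itemize}
Conversely, $\s$ is irreducible on all the modules in \textup{(III)} and \textup{(IV)}.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|l|}
\hline
&$\s$&$\g$&$V$&\\
\hline\hline
1&$\osp(m|2n)$&$\fsl(m|2n)$&$\La^kU$&$k\ge2$, $(m,n)\neq(2,1)$\\
2&$\fsl(p|q)$&$\fsl(\La^2\C^{p|q})$&$\La^2U$&$p\ne q$, $(p,q)\ne(1,2),(2,1),(3,1)$\\
3&$\osp(2|4)$&$\fsl(6|4)$&$\La^2U$&$\dim V=49$\\
\hline
4&$\osp(2r-1|2n)$&$\osp(2r|2n)$&$L_k$&$k\ge1$, $(r,n)\ne(1,1)$\\
5&$\osp(3|2)$&$\osp(4|4)$&$S^2_0U,\ S^3_0U$&$\dim V=30,\ 80$\\
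6&$\osp(4|2;2)$&$\osp(4|6)$&$S^2_0U$&$\dim V=48$\\
\hline
7&$\fsl(1|N),\ \osp(2|N),\ \widetilde S(N)$&$W(N)$&$Z_k$&$k\ge1$, $N\ge3$\\
8&$S(N)$&$W(N)$&$Z_k$&$k\ge2$, $N\ge3$\\
9&$H(N)$&$S(N)$&$Z_1'$&$N\ge4$\\
10&$\spe(4)$&$H(6)$&$P_k$&$k\ge2$\\
\hline
\end{tabular}
\medskip
\caption{The inclusions between irreducible linear Lie superalgebras.}\label{tab}
\end{table}

In the table $U$ is the tautological module of $\g$, and it is irreducible under $\s$ except in line 4. The module $S_0^kU$ is the composition factor of $S^kU$ with the weight $k\e_1$. The module $L_k$ has highest weight $(k+r-1)\sum\delta_i+k\sum\e_j$ for the order $\delta_1>\dots>\delta_n>\e_1>\dots>\e_r$. Finally $Z_k$ is the space of closed $k$-forms on $\C^{0|N}$, and $Z'_1$, $P_k$ are defined in \S\ref{s:cartan}. Lines 8 and 9 include $S(3)\simeq\spe(3)$ and $H(4)\simeq\psl(2|2)$.

There is a smallest matrix superalgebra $\f c$ of $V$ containing $\s$. It is $\fsq(V)$ if $V$ is of $Q$-type, $\osp(V)$ or $\spe(V)$ if $V$ is self-dual, and $\fsl(V)$ otherwise.

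\begin{theorem}\label{t:max}
Let $\s$ and $V$ be as in Theorem \ref{t:main}, with $\s\ne\f c$. The normalizer $N_{\f c}(\s)$ is the unique maximal subalgebra of $\f c$ containing $\s$, except precisely when $(\s,V)$ appears in Table \ref{tab}
\begin{itemize}
\item[(a)] in one of the lines $2,3,5,6,8,9,10$, or
\item[(b)] in line $4$ with $r$ even, or
\item[(c)] in line $7$ with $(\s,k)\neq(\widetilde S(N),1)$.
\end{itemize}
\end{theorem}

Outside these cases the pair $(\f c,N_{\f c}(\s))$, taken modulo scalars, defines a primitive homogeneous supermanifold. There are no exceptions at all for $\osp(1|2n)$, $\osp(2r|2n)$ with $r\geq2$, $\f{ag}(2)$, $\f{ab}(3)$ and $\psq(n)$. Both theorems concern modules of $\s$ itself. We do not treat modules of a central extension of $\s$ on which the centre acts nontrivially.

Lines 1, 2 and 4 have counterparts in Dynkin's list, and the irreducibility in line 1 is known \cite{GZ}. The link between induced modules of $W(N)$ and $\fsl(1|N)$ which underlies line 7 appears in \cite{Sho}. Some individual cases of Theorem \ref{t:max} were known, for instance $\osp(3|2)\subset\osp(4|4)$ \cite{KST}.

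The main idea of the proof is the following. A Casimir element of $\s$ acts on $V$ by a scalar, and the annihilator of $V$ is stable under $\g$. So $V$ satisfies identities of low degree as a $\g$-module, and these force $V$ to be small. The identities that $V$ does \emph{not} satisfy impose conditions on the Casimir element, and these turn out to be the Jacobi identity of a simple graded Lie superalgebra. The list of depth one gradings in \cite{AS} then gives lines 1--3, and the list of contact gradings gives lines 5--6. Reading a Jacobi identity off a Casimir element is a known device \cite{Ko,WZ}. For the strange series we also compare weight spaces near the highest one, in the manner of \cite{Dy,Sz}.

Section 2 collects the facts on irreducible modules that we need. In Section 3 we reduce to the case where $\g$ is simple modulo its centre, and we find (IV) and line 4. Section 4 deals with matrix superalgebras $\g$. Section 5 treats the remaining $\g$ and completes the proofs.

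\subsection*{Notations}
Everything is finite dimensional over $\C$, and modules are considered up to the parity change $\Pi$. Simple Lie superalgebras are named as in \cite{AS}. In particular $H(N)$ is simple, $\f{ag}(2)=G(3)$, $\f{ab}(3)=F(4)$, and $\f{pg}$ denotes $\g$ modulo the scalars it contains. An irreducible module is of \emph{$Q$-type} if it has an odd automorphism and of \emph{$G$-type} otherwise. We write $V'\circledcirc V''$ for $V'\otimes V''$, or for one of its two halves if both factors are of $Q$-type. The functors $S^k$, $\La^k$, $S_\nu$ are taken in the super sense, but the graded components $M_i$ and the space $A$ introduced below are regarded as ordinary vector spaces. The enveloping algebra is $\cU(\g)=\bigcup\cU_d(\g)$.

\section{Irreducible modules of simple Lie superalgebras}

\subsection{Preliminary definitions and results}\label{s:prel}
We call $\g$ \emph{quasisimple} if it is perfect and its quotient $\bar\g$ by the centre is simple. The simple superalgebras with nontrivial central extensions are $\psl(n|n)$, $\psq(n)$, $\spe(4)$ and $H(N)$. Except for $\psl(2|2)$, the universal extensions are $\fsl(n|n)$, $\fsq(n)$, Sergeev's superalgebra $\f{as}$ and the derived Poisson superalgebra (see \cite{BGLL,Sh}). We often use the following obvious fact:
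\begin{equation}\label{e:odd}
\parbox{0.85\textwidth}{if $x,y$ are root vectors for the odd roots $\pm\beta$ and $\mu$ is a weight of a module with $\mu([x,y])\ne0$, then $\mu+\beta$ or $\mu-\beta$ is a weight.}
\end{equation}

The superalgebras $\psl(p|q)$, $\osp(2|2n)$, $\spe(n)$, $W(N)$, $S(N)$, $H(N)$ have a depth one grading $\s=\bigoplus\s^p$ with $\s^0$ a reductive Lie algebra and $\s^{-1}$ odd. Put $\s_p=\bigoplus_{i\ge p}\s^i$. Every irreducible module is graded,
\[
M=M_0\oplus\dots\oplus M_\ell,\qquad M_{i+1}=\s^{-1}M_i,\qquad \ell=\ell(M),
\]
and $M_0=M^{\s_1}$ is irreducible under $\s^0$ \cite{K1}. The module $M$ is a quotient of the Kac module $K(M_0)=\La(\s^{-1})\otimes M_0$ induced from $\s_0$, and it equals $K(M_0)$ if $\ell=\dim\s^{-1}$. For $\fsl(1|n)$ and $\osp(2|2n)$, Kac modules have at most two composition factors \cite{Ge,VJ2}, and irreducible modules which are not induced have nonzero superdimension \cite{Se2}.

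The Schur module $S_\nu\C^{p|q}$ is nonzero if and only if $\nu_{p+1}\le q$. These are exactly the irreducible $\gl(p|q)$-modules all of whose weights have nonnegative integer coordinates \cite{CW}. A twist of the dual by the supertrace cannot have this property if $pq\ne0$ and $\nu\ne\emptyset$. Hence such Schur modules are not self-dual for $\fsl(p|q)$.

\subsection{Strange superalgebras}\label{s:strange}
We grade $\spe(n)$, $n\ge3$, by $\s^{-1}=\La^2E$, $\s^0=\fsl(E)$, $\s^1=S^2E^*$, where $E=\C^n$.

\begin{lemma}\label{l:spe}
Let $M$ be a nontrivial irreducible $\spe(n)$-module and $M_0=S_\la E$.
\begin{itemize}
\item[(i)] $M_1$ is multiplicity free, and its diagrams are obtained from $\la$ by adding two boxes in different rows and different columns.
\item[(ii)] $\fsl(E)$ acts nontrivially on each $M_i$, $0\le i\le\ell$.
\item[(iii)] If $\ell(M)=1$ then $M$ is the tautological module $E^*\oplus E$.
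\end{itemize}
\end{lemma}
\begin{proof}
The space $M_{i+1}$ is a quotient of $\La^2E\otimes M_i$ and embeds in $S^2E\otimes M_i$. Pieri's rule gives (i). It also shows that $M_{i+1}=0$ if $M_i$ is trivial. Exchanging $\s^{\pm1}$ gives $M_{i-1}=0$ as well, whence (ii).

For (iii), let $j,l>1$ be distinct with $\la_j\neq\la_1$. Then $\la+\e_1+\e_j$ is a weight of $M_1$, while $\la+\e_1-\e_l$ is not a weight of $M_0$. So $\la_l=\la_j+1$ by \eqref{e:odd}. This applies to $j=n$, and therefore cannot apply to $j=2$. Thus $\la=(1^{n-1})$.
\end{proof}

We recall some facts on the irreducible $\fsq(n)$-modules $L(\la)$, $n\ge3$ \cite{Pe,CW}. The differences $\la_i-\la_{i+1}$ are nonnegative integers, and vanish only if $\la_i=0$. The centre acts by $|\la|=\sum\la_i$. Let $\rk\la$ be the rank of the form $\sum\la_it_i^2$ on the hyperplane $\sum t_i=0$. If some $\la_i$ vanishes, it is the number of nonzero coordinates. Otherwise it is $n-2$ if $\sum\la_i^{-1}=0$, and $n-1$ if not. The highest weight space is an irreducible Clifford module, so
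\begin{equation}\label{e:top}
\dim L(\la)_\la=2^{\lceil\rk\la/2\rceil}\le2^{\lfloor n/2\rfloor},
\end{equation}
and $L(\la)$ is of $Q$-type if and only if $\rk\la$ is odd. Weight spaces of nonzero weight have superdimension zero. For the simple root $\alpha=\e_i-\e_{i+1}$ one has $\dim L(\la)_{\la-\alpha}\le2\dim L(\la)_\la$. By the character formula for $\f q(2)$, equality holds unless
\begin{equation}\label{e:tight}
(\la_i+\la_{i+1})(\la_i-\la_{i+1}-1)=0 .
\end{equation}
Call $\la$ \emph{tight} if \eqref{e:tight} holds for all $i$. Put $\rho=(\frac{n-1}2,\dots,\frac{1-n}2)$ and write $\rho+c$ for $\rho+(c,\dots,c)$. The tight weights are
\[
(k,\dots,1,0,\dots,0,-1,\dots,-l),\qquad \rho+c,\qquad (k,\dots,j+1,j,-j,-j-1,\dots,-l)\quad(j>0).
\]
Call $\la$ \emph{symmetric} if $\la_i=-\la_{n+1-i}$ for all $i$, that is, if $L(\la)$ is self-dual. Symmetric weights have even rank, and a tight weight with $|\la|=0$ is symmetric.

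Write a point of $\f q(n)^*$ as a pair $(X,Y)$ of an even and an odd $n\times n$ matrix. The cubic $C=\tr X^3+3\tr XY^2$ is invariant \cite{Sg}. It is unchanged when a scalar is added to $Y$, so $C\in S^3\fsq(n)$. The symmetrization of $\frac13\partial C/\partial X_{ii}$ acts on $L(\la)_\la$ by
\begin{equation}\label{e:qi}
q_i=\la_i^2+\sum_{j<i}\la_j-\sum_{j>i}\la_j ,
\end{equation}
and $q_i-q_{i+1}$ is the left side of \eqref{e:tight}.

\subsection{Cartan superalgebras}\label{s:cartan}
Let $\g$ be quasisimple, with $\bar\g$ one of $W(N)$ $(N\ge3)$, $S(N)$, $\widetilde S(N)$ $(N\ge4)$, $H(N)$ $(N\ge5)$. Let $\g\supset\g_0\supset\g_1$ be the standard filtration, $\g^0\subset\g_0$ the linear vector fields, and $A=\g/\g_0$. Given an irreducible module $M$, choose an irreducible $\g^0$-submodule $M_0\subset M^{\g_1}$ and filter $M$ by the spaces $\cU_j(\g)M_0$. Then $\gr M$ is a module over $W(N)$, $S(N)$ or $H(N)$. It is a quotient of $K(M_0)$ and is isomorphic to $M$ under $\g^0$.

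Put $h_0=\xi_1\partial_1-\xi_2\partial_2$ and $N_0=N-2$, except for $W(3)$, where we put $h_0=\xi_1\partial_1$ and $N_0=2$. Thus $h_0$ kills $N_0\geq 2$ of the variables.

\begin{lemma}\label{l:heis}
Let $\f t\subset\g^0$ be a torus, $\partial_1,\dots,\partial_j$ a basis of $A^{\f t}$, and $\mu\ne0$ a weight of $\f t$ in $M$. Then $\partial_1\cdots\partial_j$ is nonzero on $(\gr M)_\mu$, so this space contains a free $\La(A^{\f t})$-module. If $M$ is nontrivial and $i\le N_0$, no nonzero element of $\La^iA$ kills $\gr M$.
\end{lemma}
\begin{proof}
Choose $h\in\f t$ with $\mu(h)\neq0$, and $\f t$-invariant coordinates $\xi_i$ dual to the $\partial_i$. Put $y_i=\xi_ih$. For $H(N)$, multiply the Hamiltonian of $h$ by $\xi_i$ instead. The $y_i$ commute with $\f t$ and $[\partial_i,y_l]=\delta_{il}h$. Bracketing $\partial_1\cdots\partial_j$ with $y_1,\dots,y_j$ gives $\pm h^j$, which proves the first claim. The annihilator of $\gr M$ in $\La A$ is a $\g^0$-stable ideal and $\La^{N_0}A$ is irreducible. So the second claim follows by taking $\f t=\C h_0$.
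\end{proof}

Let $\Omega^k$ be the space of $k$-forms on $\C^{0|N}$ and $Z_k=d\Omega^{k-1}$ for $k\ge1$. Then $\Omega^k/Z_k\simeq Z_{k+1}$ and $(\Omega^k)^*=K(S^kA)$. The graded components of $Z_k$ are the $S_{(k,1^j)}A^*$, $0\le j<N$. Let $Z_1'\subset Z_1$ be spanned by the $df$ with $\deg f<N$. Let $P_k$ be the irreducible $H(N)$-module whose first component is the space $S_0^kA$ of harmonic tensors. It is a subquotient of $Z_k^*$.

\begin{proposition}\label{p:cartan}
The nontrivial irreducible modules which are not induced are:
\begin{itemize}
\item[(i)] $Z_k$ and $Z_k^*$, $k\ge1$, for $W(N)$ and $\widetilde S(N)$;
\item[(ii)] $Z_1'$ and $Z_k$, $Z_k^*$, $k\ge2$, for $S(N)$;
\item[(iii)] $P_k$, $k\ge1$, for $H(N)$.
\end{itemize}
The modules in \textup{(ii)} are irreducible for $S(3)$ as well.
\end{proposition}
\begin{proof}
The cases $W(N)$ and $H(N)$ are in \cite{BL} and \cite{Sha}. For $S(N)$ it is known that $K(M_0)$ is irreducible unless $M_0$ is $S^kA$ or $S^kA^*$ \cite{BL,Se1}. Passing to $\gr M$, we see that a non-induced irreducible module of $S(N)$ or $\widetilde S(N)$ is a composition factor of some $\Omega^k$ or of its dual. It remains to check irreducibility.

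A nonzero $S(N)$-submodule of $Z_k$ contains the constant forms. For $1\le j<N$, the form $\omega_j=(d\xi_1)^{k-1}d(\xi_1\cdots\xi_j)$ lies in the $j$-th component and is killed by $\partial_N$. Unless $(k,j)=(1,N-1)$, there is a traceless diagonal $h$ with $h\xi_N=0$ and $h\omega_j\ne0$. As $[\partial_N,\xi_Nh]=h$, the field $\xi_Nh$ maps $\omega_j$ to a nonzero element of the next component. This proves (ii).

Irreducibility under $S(N)=\gr\widetilde S(N)$ implies irreducibility under $\widetilde S(N)$. In $Z_1$ the only candidate for a proper submodule is $Z'_1$, and it is not stable under $(1+\xi_1\cdots\xi_N)\partial_1$.
\end{proof}

\begin{corollary}\label{c:cartan}
Let $\s$ be a Cartan superalgebra and $V$ a module in Proposition \ref{p:cartan}.
\begin{itemize}
\item[(i)] Some nonzero $x\in\s_\ev$ satisfies $x^2=0$ on $V$.
\item[(ii)] Every product of $N$ elements of $\s_1$ kills $V$.
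\item[(iii)] A nonzero $\s^0$-submodule of $V^{\s_1}$ of pure parity is irreducible.
\item[(iv)] After replacing $V$ by $V^*$ if necessary, the largest eigenvalue of $h_0$ on $V$ is $k$, and its multiplicity is $2^{N_0}$.
\end{itemize}
\end{corollary}
\begin{proof}
Take $x\in\s^2$ involving only four variables (three for $W(3)$). On forms in these variables, $x^2$ can only send constant forms to forms with coefficients of top degree. It commutes with $d$, and no nonzero form of the latter kind is closed. So $x^2=0$ on all forms, which gives (i).

Claim (ii) holds since $V$ has at most $N$ components. In (iii), the space $V^{\s_1}$ is irreducible except when $\s=\widetilde S(N)$ and $k=1$. In that case it has two irreducible summands of opposite parities. For (iv), the top eigenspace of $Z_k$ consists of the forms $(d\xi_1)^{k-1}d(\xi_1f)$, with $f$ a function of the $N_0$ variables killed by $h_0$. Lemma \ref{l:heis} gives the reverse inequality for subquotients.
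\end{proof}

\subsection{Modules of width one}
Let $\g_\ev$ be reductive, $\f a$ a simple ideal of $\g_\ev$, $\theta$ its highest root and $e$ the root vector. The \emph{width} $w_{\f a}(V)$ is the largest $k$ such that $e^k\neq0$ on $V$. It is also the largest eigenvalue of $\theta^\vee$. For a matrix superalgebra of $U$, we write $w_0$ for the width relative to $\fsl(U_\ev)$ or $\f{so}(U_\ev)$, and $w_1$ for the width relative to $\fsl(U_\od)$ or $\f{sp}(U_\od)$.

For $\osp(m|2n)$ with $n\ge2$, let $\f n$ be the span of the root vectors for $2\delta_1$, $\delta_1+\delta_2$, $2\delta_2$. Let $D\in S^2\f n\subset\cU(\g)$ be the discriminant, that is, the invariant of the $\fsl(2)$ with root $\delta_1-\delta_2$.

\begin{lemma}\label{l:thin}
Let $V$ be a nontrivial irreducible module of a matrix superalgebra $\g$ of $U$.
\begin{itemize}
\item[(i)] Let $\g=\fsl(p|q)$, $q\ge2$. If $p\ge2$ and $w_0\le1$, or if $p=1$ and $\ell(V)=1$, then $V$ or $V^*$ is $\La^kU$.
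\item[(ii)] Let $\g=\osp(m|2n)$. If $m\ge4$ and $w_1\le1$, then $V=S^k_0U$. If $m\ge5$ and $w_0\le1$, or if $n\ge2$ and $DV=0$, then $V=U$.
\item[(iii)] Let $\g=\spe(n)$ or $\fsq(n)$, $n\geq3$. If $w_0\le1$, then $V$ or $V^*$ is $U$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $v$ be the highest vector, of weight $(a_1,\dots,a_p\,|\,b_1,\dots,b_q)$. After a twist by the supertrace, $a=(1^i,0^{p-i})$ with $i\ge1$. Let $x_j,y_j$ be the root vectors for $\pm(\e_p-\delta_j)$. If $i<p$ then $y_jv=0$ for all $j$, so $b=0$ and $V=\La^iU$. If $i=p$ then $y_ly_jv=0$, and for $j<l$
\[
x_jx_ly_ly_jv=(1+b_j)\,b_l\,v .
\]
By dominance $b=(b_1,0,\dots,0)$ or $b=(-1,\dots,-1,b_q)$. Up to a twist, these are the highest weights of the $\La^kU$ and $\La^kU^*$.

(ii) Let $\sum a_i\delta_i+\sum\mu_j\e_j$ be the highest weight with the $\delta$'s first. For $m\ge4$, Kac's conditions \cite{K1} say that $\mu_j=0$ for $j>a_n$. If $w_1\le1$, the weight is therefore $\delta_1+\dots+\delta_k$ or $\sum\delta_i+\mu_1\e_1$. These are the highest weights of the $S_0^kU$.

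Let $w_0\le1$, and let $\la$ be the highest weight with the $\e$'s first. Its $\f{so}(m)$-part is $\e_1$ or a spin weight. In the first case neither of $\la\pm(\e_2-\delta_j)$ is a weight, so $\la=\e_1$ by \eqref{e:odd}. In the second case all weights have $\e_1$-coordinate $\pm\frac12$, and a weight with maximal $\delta_1$-coordinate violates \eqref{e:odd} for one of the roots $\delta_1\pm\e_1$.

Let $DV=0$, and consider an $\f{sp}(4)$-constituent of highest weight $(a_1,a_2)$. The space $S^{a_1+a_2}\f n$ acts nontrivially on it. Modulo $D$, the space $S^k\f n$ is the irreducible $\fsl(2)$-module generated by $e^k$. Hence $a_2=0$. As $D\neq0$ on $S^a\C^4$ for $a\ge2$, also $a_1\le1$. So no weight of $V$ has two nonzero $\delta$-coordinates, and the highest weight is $\delta_1+\sum\mu_j\e_j$. Applying \eqref{e:odd} to $\delta_2-\e_j$ gives $\mu_j=0$.

(iii) For $\fsq(n)$ this follows from the dominance conditions. For $\spe(n)$ we have $V_0=\La^iE$, so $V_1=S_{(2,1^i)}E$ by Lemma \ref{l:spe}. This forces $i=n-1$.
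\end{proof}

\section{Subalgebras containing an irreducible simple subalgebra}

From now on $\s$, $V$, $\f l$ and $\g$ are as in Theorem \ref{t:main}. Note that $\g$ is perfect. If $\s$ is basic, $R\in S^2\s$ denotes its quadratic Casimir element.

\subsection{Reduction to quasisimple superalgebras}
The first part of the next lemma is the imprimitivity argument of \cite{Bl}.

\begin{lemma}\label{l:prim}
\textup{(i)} An $\s$-stable supercommutative unital subalgebra of $\End V$ equals $\C$.

\textup{(ii)} A nonzero $\s$-stable abelian subalgebra of $\f{pgl}(V)$ is spanned by an invertible odd operator $J$.
\end{lemma}
\begin{proof}
(i) Idempotents of the subalgebra commute with $\s$, so it is local. Suppose its maximal ideal $\f m$ is nonzero. The stabilizer $\f k\subset\s$ of $\f m$ contains $\s_\ev$. It preserves $V^{\f m}\neq0,V$, so $\f k\ne\s$. Choose a basis $y_i$ of an odd complement to $\f k$, and $a_i\in\f m$ with $[y_i,a_j]\equiv\delta_{ij}$ modulo $\f m$. For ordered monomials with $|I'|\le|I|$ and $v\in V^{\f m}$ one has $a_Iy_{I'}v=\pm\delta_{II'}v$. So the module induced from the $\f k$-module $V^{\f m}$ maps injectively onto $V$, a contradiction.

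(ii) Let $\f a\subset\gl(V)$ be the preimage. Its centre is $\C$ by (i). The bracket of two even elements is a traceless scalar, so even elements are central. Thus $\f a/\C$ is purely odd, and $\s$ acts trivially on it. Being perfect, $\s$ centralizes $\f a$. Now apply Schur's lemma.
\end{proof}

\begin{proposition}\label{p:red}
The image $\bar\g$ of $\g$ in $\f{pgl}(V)$ is a direct sum of simple ideals, and $\s$ projects injectively to each of them.
\end{proposition}
\begin{proof}
A nonzero abelian ideal of $\bar\g$ would be $\C J$. The perfect algebra $\g$ would then commute with $J\in\g$, although $[J,J]\ne0$. So $\bar\g$ is semisimple. By \cite{K1,Ch}, each of its minimal ideals has the form $\f i=\f t\otimes\La(n)$ with $\f t$ simple, and $\operatorname{der}\f i=\operatorname{der}\f t\otimes\La(n)\niplus W(n)$.

Suppose $n>0$. By Lemma \ref{l:prim}(ii), $\s$ preserves no proper nonzero ideal of $\La(n)$. Hence its image in $W(n)$ is transitive \cite[Theorem 1.1]{CK}, and $n\ge2$ since $W(1)$ is solvable. Put $\f r=\f t\otimes\La^+$ and $\f j=\f t\otimes\La^n$. Let $\hat a$ be the lift of $a\in\bar\g$ with zero ordinary trace. Then $[\hat a,\hat b]=\widehat{[a,b]}+\omega(a,b)$, where the form $\omega$ is $\bar\g_\ev$-invariant and vanishes unless $a$ and $b$ are odd. For $a\in\f r_\ev$, $b\in\bar\g_\od$ and $y\in\f j$ we get
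\[
\omega([a,b],y)=-\omega(b,[a,y])=0 .
\]
The elements $[a,b]$ span $\f i_\od$. Indeed, those with $b\in\s$ span it modulo $\f j$ by transitivity. The span of those with $b\in\f i$ contains $\f j_\od$, since $\f t$ is perfect and $n\ge2$. Hence $\hat{\f j}$ is an abelian ideal of the preimage $\tilde{\f i}$ of $\f i$.

As $\g$ normalizes $\tilde{\f i}$, all composition factors of the $\tilde{\f i}$-module $V$ are isomorphic. So each even element of $\hat{\f j}$ has a single eigenvalue, which must be zero. It follows that the associative algebra $\mathcal B$ generated by $\tilde{\f i}$ has a nonzero radical, with simple quotient $\mathcal B_0$. A minimal ideal inside the radical is an irreducible $\mathcal B_0$-bimodule, hence is isomorphic to $\mathcal B_0$ or $\Pi\mathcal B_0$. It therefore contains a nonzero supercentral element. This contradicts Lemma \ref{l:prim}(i) for the supercentre of $\mathcal B$.

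So the socle of $\bar\g$ is a sum of simple ideals. It contains $\s$, because the outer derivations of a simple superalgebra form a solvable superalgebra or $\fsl(2)$. It is a perfect ideal of an ideal of the image of $\f l$, hence an ideal of that image. So it equals $\bar\g$. The last claim follows from Schur's lemma.
\end{proof}

If $\s$ projects nontrivially to two commuting subalgebras of $\gl(V)$ whose sum contains $\s$, the two projections generate simple associative superalgebras. Then $V=V'\circledcirc V''$, for nontrivial irreducible modules $V'$, $V''$ of the universal central extension of $\s$. We call such a $V$ \emph{decomposable}. If $V$ is not decomposable, $\g$ is quasisimple.

\begin{remark}\label{r:as}
For $\s=\spe(4)$, auxiliary $\f{as}$-modules can be replaced by $\s$-modules. The centre of $\f{as}$ has degree $-2$. Its irreducible modules $M$ are of $G$-type, since the parity automorphism is inner. The filtration $\cU_j(\f{as})M^{\s^1}$ gives a family of module structures $\pi_t$ on $M$. For $t\ne0$, $\pi_t$ is conjugate to a twist of $M$ by a grading automorphism, while $\pi_0=\gr M$ kills the centre. Apply this to $V'$ and $V''$, or to $U$ if $\g=\psl(U)$. We obtain a family of $\s$-module structures on $V$, all isomorphic to $V$ for $t\ne0$ because $V$ is graded. The limit is killed by the annihilator of $V$, so it is isomorphic to $V$ too.
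\end{remark}

\begin{proposition}\label{p:tensor}
The module $V$ is decomposable if and only if $\s=\psq(n)$ with $n$ even, and $V$ or $V^*$ is $L(\rho-\frac1n+\e_1)$. The factors of this module are necessarily $L(\rho-\frac1n)$ and $\C^{n|n}$, and all three modules are of $Q$-type.
\end{proposition}
\begin{proof}
If $\s$ is basic, the action of $R$ on $V'\otimes V''$ has nonzero image in $\f{pgl}(V')\otimes\f{pgl}(V'')$, so it is not scalar. If $\s$ is Cartan, the same holds for the element $x^2$ of Corollary \ref{c:cartan}(i). If $\s=\spe(n)$, we may assume that $V'$, $V''$ are $\s$-modules. Then $V'_0\otimes V_0''\subset V_0$ is reducible by Lemma \ref{l:spe}(ii).

Let $\s=\psq(n)$, $V'=L(\la')$, $V''=L(\la'')$ and $\la=\la'+\la''$, so that $|\la|=0$. Since $C$ is scalar on $V$,
\[
\textstyle\sum_i (x_i\otimes c^i\pm c^i\otimes x_i)=0\quad\text{in}\quad\f{pgl}(V')\otimes\f{pgl}(V''),
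\]
where $x_i$ is a basis of $\s$ and the $c^i$ are the derivatives of $C$ along the dual basis. The $c^i$ span a copy of $\s^*\simeq\Pi\s$. There is no even isomorphism between this module and $\s$. So the $c^i$ act on $V'$ and $V''$ by scalars, hence by zero. By \eqref{e:qi}, both $\la'$ and $\la''$ are tight. Comparing highest weight spaces gives
\begin{equation}\label{e:rk}
\rk\la'+\rk\la''\le\rk\la+1\le n,\quad\text{and the first inequality is strict if $\rk\la$ is even.}
\end{equation}
Moreover $V''\not\simeq(V')^*$, since $V$ has no invariants.

\emph{Both weights have a zero coordinate.} Let them have $k',k''$ positive and $l',l''$ negative coordinates. By \eqref{e:rk}, $\min(k',k'')+\min(l',l'')\le1$. If the sum is $0$, then $|\la|=0$ makes $V'$, $V''$ dual. If it is $1$, then $|\la|=0$ gives two positive triangular numbers differing by one. Both are impossible.

\emph{Neither has a zero coordinate.} Then \eqref{e:rk} gives $n\le4$ and $\rk\la'=\rk\la''=n-2$. So each weight is symmetric or of the form $\rho+c$. As $|\la|=0$ and $V'$, $V''$ are not dual, both are symmetric. Then $n=4$ and $\rk\la=2$, contrary to \eqref{e:rk}.

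\emph{Only $\la''$ has a zero coordinate.} Then $\rk\la''\le2$. If $\rk\la''=2$, then $n$ is even, $\rk\la=n-1$ and $\sum1/\la'_i=0$. Up to duality $\la''$ is $\e_1-\e_n$ or $2\e_1+\e_2$. In the first case $\la$ is symmetric, so its rank is even. In the second case $\la'=\rho-\frac3n$ and $n\ne6$. But for even $n$
\begin{equation}\label{e:sum}
\sum_i\frac1{\rho_i-c}=\sum_{\rho_i>0}\frac{2c}{\rho_i^2-c^2},
\end{equation}
and for $c=\frac3n$ this is positive if $n\geq8$ and negative if $n=4$.

So, up to duality, $\la''=\e_1$ and $\la'=\rho-\frac1n$. For odd $n$,
\[
\textstyle\sum1/\la_i'=-n+\frac2n\sum_{t=1}^{(n-1)/2}(t^2-n^{-2})^{-1}<0 .
\]
Hence $\rk\la'=n-1$ and \eqref{e:rk} fails. For even $n$, \eqref{e:sum} gives $\sum1/\la'_i>\frac8n$, and adding $\e_1$ lowers this sum by less than $\frac2n$. Thus $\rk\la'=\rk\la=n-1$. Both weights are typical, so by \cite{Pe} their characters are
\[
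2^{n/2}\prod_{\alpha>0}(e^{\alpha/2}+e^{-\alpha/2})\cdot\chi,
\]
with $\chi$ the $\gl(n)$-character of highest weight $\la'-\rho$, respectively $\la-\rho$. Hence $L(\la')\circledcirc\C^{n|n}$ has the character of $L(\la)$.
\end{proof}

\subsection{Identities of low degree}
We regard $S(\g)$ as the algebra of polynomials on $\g^*$. Let $\g$ be a matrix superalgebra, its quotient by the centre, $\f{ag}(2)$ or $\f{ab}(3)$. Let $\f a$, $\theta$, $e$ be as before, and let $e^*$ be dual to $e$ in a root basis.

\begin{lemma}\label{l:pol}
Let $f\in S^d\s$ be even, with symmetrization acting on $V$ by a scalar. Assume $w_{\f a}(V)\ge d$.
\begin{itemize}
\item[(i)] The monomial $e^d$ does not occur in any element of the $\g$-module generated by $f$. In other words, $f$ vanishes on the coadjoint superorbit of $e^*$.
\item[(ii)] Let $\s_\ev$ be reductive and $\f a=\fsl(M)$ or $\f{so}(M)$. Let $\mu\neq\mu'$ be weights of $\s_\ev$ in $M$ whose difference is not a root of $\s_\ev$. For $\f{so}(M)$ assume that $\mu$, $\mu'$, $\mu+\mu'$ are nonzero. Then $f(\mu-\mu')=0$.
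\end{itemize}
\end{lemma}
\begin{proof}
The annihilator of $V$ in $\cU_d(\g)$ is a $\g$-module. As $\theta$ is a vertex of the convex hull of the roots, the even elements of weight $d\theta$ in $\cU_d(\g)$ are the multiples of $e^d$. This gives (i).

For (ii), the orbit of $e^*$ contains the minimal nilpotent orbit of $\f a\simeq\f a^*$. In terms of dual weight bases, the latter contains $(u_\mu+u_{\mu'})\otimes(u^*_\mu-u^*_{\mu'})$, with $\wedge$ in place of $\otimes$ for $\f{so}(M)$. This functional restricts to $\mu-\mu'$ on $\s$, up to a factor.
\end{proof}

\begin{lemma}\label{l:null}
Let $q_1,\dots,q_s$ be even polynomials on a superspace. Assume that their reductions form a regular sequence generating a prime ideal. A polynomial that vanishes on the formal neighbourhood of a point of $Y=\{q_1=\dots=q_s=0\}$ lies in $(q_1,\dots,q_s)$.
\end{lemma}
\begin{proof}
Filter $\C[Y]$ by the powers of the ideal generated by the odd coordinates. By regularity, the associated graded ring is a Grassmann algebra over the domain $\C[Y_{\rm red}]$. So $\C[Y]$ embeds in its local rings, and by Krull's theorem in their completions.
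\end{proof}

\subsection{The tautological module}
Assume now that $\g\ne\s$ is quasisimple and is not a matrix superalgebra of $V$.

\begin{lemma}\label{l:small}
If $\bar\g$ is $\psl(2|2)$, $\osp(3|2)$ or $\osp(4|2;\alpha)$, with $\alpha=1$ allowed, then $\s\subset\g$ is the standard inclusion $\osp(3|2)\subset\osp(4|2)$.
\end{lemma}
\begin{proof}
We have $\s_\ev\subset\fsl(2)^3$ and $\dim\s_\od<\dim\g_\od\le8$. So $\s$ is $\osp(1|2)$, $\fsl(1|2)$ or $\osp(3|2)$.

In the first two cases $V_\ev$ and $V_\od$ are irreducible $\fsl(2)$-modules whose dimensions differ by one. On each of them at most one simple ideal of $\g_\ev$ acts nontrivially. Since $\g_\od\subset\End(V)_\od$, there are only two such ideals and $V_\ev\otimes V_\od$ occurs in $\g_\od$. This gives $\g=\osp(3|2)=\osp(V)$, which is excluded.

In the last case $\g_\od=\C^2\otimes\C^2\otimes\C^2$, and $\f{so}(3)$ is diagonal in two of the ideals. The inclusion $[\s_\od,\s_\od]\subset\s_\ev$ forces the two corresponding structure constants of $\g$ to be equal.
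\end{proof}

Let next $\bar\g\neq\psl(2|2)$ be one of $\psl(U)$, $\osp(U)$, $\spe(U)$, $\psq(U)$, where we regard $\osp(2|2)$ as $\fsl(1|2)$. Then $U$ is a module of a central extension of $\s$.

\begin{proposition}\label{p:reducible}
If $U$ is reducible, then $\g=\osp(2r|2n)$, $\s$ is an irreducible subalgebra of $\f k=\osp(2r-1|2n)$, and $V=L_k$ up to an automorphism. Conversely $L_k$ is irreducible under $\f k$.
\end{proposition}
\begin{proof}
The algebra $\s$ lies in no proper parabolic subalgebra of $\bar\g$. Otherwise the centre of the nilradical, which contains a root vector, would contradict Lemma \ref{l:prim}(ii). This settles $\psl(U)$. By Schur's lemma, we also have:
\begin{equation}\label{e:schur}
\text{no automorphism $\sigma\ne1$ of $\g$ fixing $\s$ is induced by an even operator on $V$.}
\end{equation}
For $\psq(U)$ we get $U=U'\oplus JU'$ with $U'$ a submodule. The operator $(1,-1)$ anticommutes with $J$, so it is the parity operator times an element of $Q(U)_\ev$. This contradicts \eqref{e:schur}.

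In the other cases $U$ has no isotropic submodule, so it is an orthogonal sum of irreducible modules, at most one of them trivial. Two nontrivial summands would decompose $V$ into a product of $\s$-modules, contrary to Proposition \ref{p:tensor}. Hence $\g=\osp(m|2n)$ and $U=U'\oplus\C u_0$ with $U'$ irreducible. Apply \eqref{e:schur} to the reflection in $u_0$. It shows that $m=2r$ and that the highest weight $\la=\sum a_i\delta_i+\sum\mu_j\e_j$ has $\mu_r\ne0$.

Let $Q(u,u')\in\cU_2(\g)$ be the symmetrization of the function $X\mapsto(Xu,Xu')$ on $\g\simeq\g^*$. The Casimir elements of $\g$ and $\f k$ differ by a nonzero multiple of $Q(u_0,u_0)$, and $u_0^2$ generates the $\g$-module $S^2U$. So the Casimir element of $\f k$ is scalar on $V$ if and only if
\begin{equation}\label{e:ricci}
Q(u,u')=c\,(u,u')\quad\text{on $V$, for some $c$ and all $u,u'$.}
\end{equation}
This is the quadratic characteristic identity known from Yangians \cite{FIKK}.

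A $\g$-stable subspace of $\cU(\g)$ kills $V$ if and only if its zero weight part kills the highest vector $v$. Write $\gamma_1,\gamma_2,\dots$ for $\delta_1,\dots,\delta_n,\e_1,\dots,\e_r$. Put $s_i=(\gamma_i,\gamma_i)$, which is $-1$ for the $\delta$'s and $1$ for the $\e$'s, and $x_i=(\la,\gamma_i)$. Up to a common factor, the elements $Q(u_{\gamma_i},u_{-\gamma_i})/(u_{\gamma_i},u_{-\gamma_i})$ act on $v$ by
\[
x_i^2+x_i\Big(s_i-1+\sum_{j>i}s_j\Big)+\sum_{j<i}s_jx_j .
\]
So \eqref{e:ricci} is equivalent to
\[
(x_i-x_{i+1})\Big(x_i+x_{i+1}-1+\sum_{j>i}s_j\Big)=0\quad\text{for all }i.
\]
Solve these equations from the last to the first, using dominance and $\mu_r\neq0$. Up to the sign of $\mu_r$ we get $\mu_1=\dots=\mu_r=k>0$, then $a_n=k+r-1$, and then $a_1=\dots=a_n$. So $V=L_k$. This module is finite dimensional for every integer $k\ge1$ \cite{CW}.

Conversely let $V=L_k$, so that the Casimir element of $\f k$ is scalar. Write $\g=\f k\oplus\f m$ with $\f m\simeq U'$, and let $m_\gamma\in\f m$ be the vectors of positive weight. Let $v'\notin\C v$ be a $\f k$-singular weight vector. Then some $m_\gamma v'$ is nonzero, and for the highest such $\gamma$ it is again $\f k$-singular. Iterating, we reach $v$. The step before gives a $\f k$-singular vector of weight $\la-\gamma$, so $|(\la+\rho_{\f k},\gamma)|=\frac12$. But all coordinates of $\la+\rho_{\f k}$ are at least $k+\frac12$. Hence every nonzero $\f k$-submodule contains $v$. The orthogonal complement of $\cU(\f k)v$ for the contravariant form does not, so it is zero.
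\end{proof}

\begin{lemma}\label{l:special}
Let $U$ be irreducible.
\begin{itemize}
\item[(i)] If $\g=\fsl(1|q)$, the triple is in line $1$ of Table \ref{tab}.
\item[(ii)] If $\bar\g=\spe(U)$ and $\s$ is basic, then $\s=\psl(p|q)$ with $p$ and $q$ odd.
\item[(iii)] $\g\ne\f{as}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By irreducibility $\s_\od$ projects onto both summands of $\g_\od=U_\od\oplus U_\od^*$. Suppose it contains $(a,0)\neq0$, and take $(a',\phi)\in\s_\od$ with $\phi(a)=1$. Their bracket acts on $\g_\od$ with $\ker\phi\subset U_\od$ as an eigenspace. So $U_\od\subset\s$ and $\s=\g$, which is excluded.

Hence $\s_\od$ is the graph of a nondegenerate form $B$ on $U_\od$. The condition $[[y,y],y']\in\s$ reads $2B(y,y)y'=(B(y,y')+B(y',y))y$. So $B$ is skew and $\s=\osp(1|q)$. The component of $R$ of degree $-2$ kills $V$, and it is a nonzero element of the irreducible $\g^0$-module $\La^2\g^{-1}$. Thus $\ell(V)=1$ and Lemma \ref{l:thin}(i) applies.

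(ii) For any other basic $\s$, the parity automorphism is induced by the element $-1$ of a group $Sp(2j)$ or $SL(2j)$. This element acts on $U$ as $\pm$ the parity operator, which does not preserve an odd form.

(iii) Here $\s_\ev\subset\fsl(4)$, $\s\neq\spe(4)$, and $U$ has dimension $4|4$ and an odd invariant form. For $\s=\spe(3)$, $\ell(U)$ is odd, and Lemma \ref{l:spe} gives $\dim U=6$ or $\dim U\ge12$. For $\psq(n)$, the Weyl orbit of a nonzero symmetric weight gives $\dim U\ge12$. So $\s$ is $\fsl(3|1)$ or $W(3)$, and $V$ has nonzero superdimension. But $\f{as}$ contains an odd Heisenberg superalgebra, so $V$ is a Clifford module.
\end{proof}

\section{Inclusions in matrix superalgebras}

In this section $\g\neq\s$ is a matrix superalgebra of $U$ or its quotient by the centre, $U$ is irreducible under $\s$, and $V\neq U,U^*$. For $\fsl(p|q)$ we assume $p,q\ge2$ and $(p,q)\neq(2,2)$. For $\osp(m|2n)$ we assume $n\ge2$ or $m\ge5$. The omitted cases are covered by Lemmas \ref{l:small} and \ref{l:special}.

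\subsection{Basic superalgebras}

\begin{proposition}\label{p:basic}
If $\s$ is basic, the triple is in one of the lines $1,2,3,5,6$ of Table \ref{tab}. In these lines $\s$ is irreducible on $V$.
\end{proposition}
\begin{proof}
Irreducible modules of $\s$ and of its central extensions are of $G$-type, so $\bar\g\ne\psq(U)$.

\emph{The case $\spe(U)$.} By Lemma \ref{l:special}, $\s=\psl(p|q)$ with $p\ge q$ odd. We have $w_0\ge2$ by Lemma \ref{l:thin}. So by Lemma \ref{l:pol}(ii), the difference of two weights of $U_\ev$ is an even root or is isotropic. Applied to a weight and its reflection, this shows that $U$ has width one for $\fsl(p)$. If $q\ge3$, then $U$ or $U^*$ is an exterior power of $\C^{p|q}$, which is not self-dual. If $q=1$, then $U$ is a Kac module because its superdimension is zero. Then two weights of $U_\ev$ differ by the sum of two distinct roots of $\s^{-1}$. This sum is neither a root nor isotropic.

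\emph{The case $\fsl(U)$.} Lift $R$ to
\[
R_++R_-\in S^2\gl(U)=\End(S^2U)\oplus\End(\La^2U).
\]
Suppose $w_0\ge2$. The superorbit in Lemma \ref{l:pol} consists of the $u\otimes\phi$ with $\phi(u)=0$, and the value of $R$ there is $\langle R_+u^2,\phi^2\rangle$. By Lemma \ref{l:null} this polynomial is divisible by $\phi(u)$. This means that $R_+=T_+\otimes1+1\otimes T_+$ for some $T_+\in\gl(U)$. Changing parity, $w_1\ge2$ gives the same statement for $R_-$.

Suppose both widths are at least two. Then the map $R:\fsl(U)\to\f{pgl}(U)$ has the form $X\mapsto TX+XT$. It is $\s$-equivariant, with image $\s$. So for $x\in\s$ the operator $[x,T]X+X[x,T]$ is scalar for all even $X\in\fsl(U)$, and likewise with signs for odd $X$. Taking $X$ of rank one gives $[x,T]=0$. Thus $T$ is scalar and $\s=\bar\g$, which is excluded.

By Lemma \ref{l:thin}(i) we may now assume $V=\La^kU$ with $k\geq2$. The identity of $U$ acts on $V$ by $k$, so $U$ is a module of $\s$ itself. As $w_1=k$, the operator $T_-$ exists. It is unique, hence $\s$-invariant, and so $R_-$ is a scalar $c$. Define
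\[
[u,\phi]=R(u\otimes\phi)-c\,\langle u,\phi\rangle\,\mathrm{Id}\in\s\oplus\C\,\mathrm{Id}\qquad(u\in U,\ \phi\in U^*),
\]
and let $\f L^0$ be the span of these brackets. The vanishing of $R-c$ on $\La^2U$ is the Jacobi identity for $\f L=U\oplus\f L^0\oplus U^*$. As $\f L^0$ acts faithfully and irreducibly on $U$, the superalgebra $\f L$ is simple. It has a depth one grading with $[\f L^0,\f L^0]=\s$ and $\f L^1\simeq(\f L^{-1})^*$.

The depth one gradings of the simple Lie superalgebras are listed in \cite[\S3.5]{AS}, following \cite{K2}. Since $\s\neq\fsl(U)$ and $\dim U\ne2|2$, there remain three cases.

(a) $\s=\osp(U)$. The summands $\La^jU_\ev\otimes \La^{k-j}U_\od$ of $V$ are irreducible under $\s_\ev$, except that the one with $2j=\dim U_\ev$ splits in two. All these constituents are nonisomorphic, and $\s_\od$ maps each of them nontrivially to each constituent with adjacent $j$. So $V$ is irreducible. This argument holds in all dimensions, and gives line 1.

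(b) $\s=\fsl(E)$ and $U=\La^2E$ for a superspace $E$. Then $\La^2U=S_{(2,1,1)}E$ is irreducible. It is induced exactly in the three cases omitted from line 2. For $k\ge3$, $\La^kU$ contains $S_{(k,1^k)}E$ and $S_{(k-1,2,2,1^{k-3})}E$. Both are nonzero unless $\dim E=2|1$, in which case $\dim U=2|2$.

(c) $\f L=\f{ab}(3)$ and $\s=\osp(2|4)$. Then $U=U_0\oplus U_1\oplus U_2$, of dimensions $1,4,5$, with $U_1$ odd. For $k\ge3$, $\La^kU$ has at least five components, so it is reducible or induced. The components of $\La^2U$ are
\[
U_0\otimes U_1,\qquad(U_0\otimes U_2)\oplus S^2U_1,\qquad U_1\otimes U_2,\qquad\La^2U_2 .
\]
The maps $\s^{-1}\otimes U_0\to U_1\to\operatorname{Hom}(\s^1,U_0)$ are isomorphisms, and the displayed summands other than $U_1\otimes U_2$ are irreducible. It follows that $\s^{-1}$ maps each component onto the next, and that $\s^1$ kills no vector outside the first. This is line 3.

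\emph{The case $\osp(U)$.} Write
\[
R=\Phi+K\in S^2\g=\La^4U\oplus S_{(2,2)}U,
\]
and let $g$ be the form on $U$. The tensor $K$ may be viewed as an $SL(2)$-invariant quartic $F(u,u')$, either on $U\oplus U$ or on $\Pi U\oplus\Pi U$.

If $m\ge5$, use the first description. By Lemmas \ref{l:thin} and \ref{l:pol}, $F$ vanishes on an open part of the variety $g(u,u)=g(u,u')=g(u',u')=0$. If $n\ge2$, use the second. The value of $F$ on a basis of a suitable isotropic plane of $U_\od$ is then the coefficient of $D$ in $R$. The line $\C D$ is an isotypic component of $\cU_2(\g)$ for the $\gl(2)$ of this plane, and $DV\ne0$ by Lemma \ref{l:thin}. As in Lemma \ref{l:pol}, $F$ vanishes on an open part of the quadric $g(u,u')=0$.

In both cases Lemma \ref{l:null} applies. Averaging over $SL(2)$, it shows that $K$ is a Kulkarni--Nomizu product $g\owedge T$. The tensor $T$ is unique, because the equations have only Koszul relations and $g\owedge g\neq0$. So $T$ is $\s$-invariant, and $K=cR_\g$, where $R_\g$ is the Casimir element of $\g$. Since $\s\neq\g$, we have $\Phi\ne0$. Now $\Phi$ is the value of $R$ on the squares $u^2$, $u\in\Pi U$. Hence $w_1\le1$ by Lemma \ref{l:pol}.

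Consider the decomposition
\[
\osp(U\oplus\C^{0|2})=\g\oplus\fsl(2)\oplus(U\otimes\C^{0|2}).
\]
The Jacobi identity on the last summand says that the Casimir element of $\g\oplus\fsl(2)$ has zero image in $\La^4(U\otimes\C^{0|2})^{\fsl(2)}=S_{(2,2)}U$. This image is unchanged if we replace $cR_\g$ by $R$. We get a Lie superalgebra
\[
\f L=\s\oplus\fsl(2)\oplus(U\otimes\C^{0|2}),
\]
in which the $\fsl(2)$-component of the bracket is multiplied by $c$.

If $c=0$, the ideal $\s\oplus(U\otimes\C^{0|2})$ has no proper $\fsl(2)$-stable ideal, so it is simple, and $\fsl(2)$ acts on it by outer derivations. Only $\psl(2|2)$ admits this, and its dimension $14$ is too small. So $c\neq0$, and $\f L$ is simple, with an invariant even form and a contact grading. These gradings are listed in \cite[Tables 1--3]{KW}. Those with $\s$ simple, $\s_\od\neq0$, $\s\ne\g$ and $U$ irreducible are
\[
\f L=\f{ag}(2),\ \s=\osp(3|2),\ \dim U=4|4;\qquad
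\f L=\f{ab}(3),\ \s=\osp(4|2;2),\ \dim U=4|6 .
\]
By Lemma \ref{l:thin}, $V=S_0^kU$ with $k\ge2$.

In both cases an ideal $\fsl(2)$ of $\s_\ev$ acts trivially on $U_\od$ and by two copies of $\C^2$ on $U_\ev$. Grade by its coroot. The top two components of $V$ are $S^k\C^2$ and $S^{k-1}\C^2\otimes U_\od$, and the component of $\s$ of degree $-1$ has dimension $3$, respectively $4$. So $4k\le3(k+1)$, respectively $6k\le4(k+1)$. This leaves lines 5 and 6.

Conversely $\dim S_0^kU\le\dim S^kU-\dim S^{k-2}U$, and for $S^2\C^{4|4}$ there is one more trivial composition factor. So the three modules have dimension at most $30$, $80$ and $48$. Each has an $\s$-composition factor whose highest weight is $k$ times that of $U$. This factor has dimension $30$ by \cite{VJ1} in the first case. In the other two it is typical, and Kac's formula \cite{K3} gives $80$ and $48$.
\end{proof}

\subsection{Strange superalgebras}
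Let $\hat\g$ be $\gl(U)$, $\osp(U)$ or $\f{pe}(U)$, according to $\g$, and extend $V$ to $\hat\g$. Fix an ordered homogeneous basis of $U$, reversed by duality if there is a form. Let $v$ be the corresponding highest vector. For a basis vector $u$, let $h_u\in\hat\g$ act by $1$ on $u$, by $-1$ on the dual vector if there is one, and by $0$ on the others. Define $x(u)$ by $h_uv=(-1)^{|u|}x(u)v$. We use the following properties.
\begin{itemize}
\item[(D1)] The function $x$ is nonincreasing along the even vectors and nondecreasing along the odd ones. For $\osp(U)$, in the first half of the basis it is nonnegative on even vectors and nonpositive on odd ones. The only exception concerns the last even vector in the first half for $\osp(2r|2n)$, where these statements hold with $|x|$ in place of $x$.
\item[(D2)] For $\f{pe}(U)$, $x$ takes equal values on dual vectors. For $\gl(U)$ and $\f{pe}(U)$, a twist by the supertrace adds a constant to $x$.
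\item[(D3)] Let $u$, $u'$ be consecutive, of opposite parity and not dual. If the root vector sending $u$ to $u'$ kills $v$, then $x(u)=x(u')$.
\end{itemize}

\begin{proposition}\label{p:spe}
$\s\neq\spe(n)$.
\end{proposition}
\begin{proof}
By Remark \ref{r:as} we may assume that $U=U_0\oplus\dots\oplus U_d$ is an $\s$-module. It is of $G$-type, so $\bar\g\neq\psq(U)$. The grading of $U$ defines one of $\hat\g$. Its part of degree zero is a product of algebras $\gl(U_i)$, with a factor $\f{so}(U_{d/2})$ or $\f{sp}(U_{d/2})$ in the orthosymplectic case. Accordingly $V_0=\bigotimes N_i$. As $V_0$ is irreducible under $\fsl(E)$, Lemma \ref{l:spe}(ii) shows that at most one $N_i$ has dimension greater than one.

Order the basis by $i$, and inside $U_i$ by decreasing $\fsl(E)$-weight. Let $\la$ be the highest weight of $V_0$. The root vector from the last vector of $U_i$ to the first of $U_{i+1}$ has weight $\xi$, a sum of two nonzero dominant weights. If it did not kill $v$, then $\la+\xi$ would be a weight of $\La^2E\otimes V_0$. This would give $\xi\le\e_1+\e_2$, which is impossible. So by (D3), $x$ takes the same value on these two vectors, unless they are dual.

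We claim that, after a twist and possibly replacing $U$ by $U^*$, the function $x$ is supported on $U_0$ and its dual, and vanishes on the last vector of $U_0$.

For $\gl(U)$, $x$ is nonconstant on exactly one $U_i$. If $0<i<d$, then (D1) fails for $U_{i-1}$ and $U_{i+1}$.

For $\osp(U)$, by (D1) the common value at the passage from $U_0$ to $U_1$ is zero, unless the last vector of $U_0$ is the exceptional one and $x$ is negative on it. But then $d=2$, and both $N_0$ and $N_1$ have dimension greater than one.

For $\f{pe}(U)$, $d$ is odd, and $d\ge3$ by Lemma \ref{l:spe}(iii). By (D2), $x$ agrees on the last vectors of $U_0$ and $U_{d-1}$, so it is constant in between. This proves the claim.

Put $a=\dim U_0$. Then $V$ is a subquotient of a tensor power of $U$, and
\[
V_0=S_\nu U_0,\qquad V_1\supset S_{\nu/(1)}U_0\otimes U_1,
\]
where $\nu$ has fewer than $a$ rows and $|\nu|\ge2$. Dynkin's theorem \cite{Dy}, \cite[Table 1]{Sz} says that $S_\nu U_0$ is irreducible under $\fsl(n)$, $n\ge3$, only in the following cases:
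\begin{itemize}
\item $a=n$;
\item $\nu=(1^{a-1})$;
\item $\nu=(1^2)$ or $(1^{a-2})$, and $U_0$ or $U_0^*$ is $S^2E$ or $\La^2E$, with $a>n$.
\end{itemize}
In the last case, Lemma \ref{l:spe}(i) shows that $U_1$ is $S_{(3,1)}E$, $S_{(2,1,1)}E$ or $\fsl(E)$.

Let $a>n$ and $\nu=(1^{a-j})$ with $j\le2$. The inequality $\dim V_1\le\binom n2\dim V_0$ gives $(a-j)\dim U_1\le(j+1)\binom n2$. This fails for $j=1$ since $\dim U_1\ge n$, and for $j=2$ since $a\ge6$ and $\dim U_1\ge\binom n2$.

Let $a>n$ and $\nu=(1^2)$. The diagram of $V_0$ has three addable boxes, so $V_1$ has at most three constituents. But $U_0\otimes U_1$ has at least four, by Pieri's rule.

Let $U_0=E^*$, so $U_1=E$. Then $V_1$ contains one copy of $S_{\nu'}E^*$ for each way of obtaining $\nu'$ from $\nu$ by removing two boxes in succession. Either the two boxes share a row or a column, or $\nu'$ occurs twice. Both contradict Lemma \ref{l:spe}(i).

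Let $U_0=E$, so $U_1=S_{(2,1)}E$. If $\nu$ has more than one row, $V_1$ has a constituent with first row $\nu_1+2$. If $\nu=(k)$, it contains $S_{(k,2)}E$. Again both contradict Lemma \ref{l:spe}(i).
\end{proof}

\begin{proposition}\label{p:psq}
$\s\neq\psq(n)$.
\end{proposition}
\begin{proof}
Let $U=L(\mu)$. If $U$ or $U^*$ is $\C^{n|n}$, then $\g=\psl(n|n)$. This contains a nonzero odd element of square zero which commutes with $\s$, contrary to Schur's lemma.

Otherwise $U$ has a weight $\mu'$ with $C(\mu-\mu')=\sum(\mu_i-\mu_i')^3\ne0$. If $\mu$ has three distinct coordinates, permute them cyclically. If not, then $\mu=a\e_1$ with $a\ge2$ up to duality, and we take $\mu'=\mu-2\e_1+\e_2+\e_3$. Lemma \ref{l:pol}(ii) now gives $w_0\le2$, and also $w_1\le2$ if $\bar\g=\psl(U)$.

\emph{Step 1: the shape of $V$ when $\bar\g\neq\psq(U)$.} Order the basis of $U$ by decreasing weight. Then $V_\la$, the highest weight space for $\s$, has as tensor factors irreducible modules $N_\xi$ of the $\gl(U_\xi)$. Here $\xi$ runs over the nonzero weights of $U$, or over the positive ones if there is a form. There are at least $n$ such $\xi$. By \eqref{e:top}, at least two of the $N_\xi$ are one-dimensional. Let $\xi$ be the highest of them. Then $x$ is constant on $U_\xi$, which contains vectors of both parities. By (D1) and (D2) we may assume that $x=0$ on $U_\xi$. If there is a form, $x$ then vanishes from $U_\xi$ to $U_{-\xi}$.

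Let $U^+$ be the sum of the weight spaces before $U_\xi$. The irreducible $\gl(U^+)$-module generated by $v$ is killed by $\gl(U_\xi)$ and by $\operatorname{Hom}(U_\xi,U^+)$. Using the even roots of the latter space, we see that its weights have nonnegative integer coordinates. So it is a Schur module $S_\nu U^+$. For $\gl(U)$, the sum $U^-$ of the weight spaces after $U_\xi$ similarly gives $S_\kappa(U^-)^*$. With $t$ denoting the transposed diagram,
\[
\gl:\ w_0\ge\nu_1+\kappa_1,\quad w_1\ge\nu^t_1+\kappa^t_1;\qquad
\osp:\ w_0\ge\nu_1+\nu_2;\qquad
\f{pe}:\ w_0\ge\nu_1+\nu_1^t-1 .
\]

\emph{Step 2: $\bar\g=\psl(U)$.} If $\nu$ and $\kappa$ are both nonempty, then $V=\bar\g$, which contains $\s$. So, up to duality, $V=S_\nu U$ with $\nu\subset(2,2)$ and $k=|\nu|\ge2$. It follows that $|\mu|=0$.

Suppose $U$ is self-dual. Contraction with the invariant form, or insertion of its inverse, gives a nonzero map between $V$ and a module of lower degree. So $V$ is reducible. The only case without such a map is $V=\osp(U)$, which contains $\s$.

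So $\mu$ is not symmetric, hence not tight, and $\dim U_{\mu-\alpha}=2\dim U_\mu$ for some simple root $\alpha$. Then
\[
\dim V_{k\mu-\alpha}=2\dim\big(S_{\nu/(1)}U_\mu\otimes U_\mu\big)>2\dim S_\nu U_\mu=2\dim V_{k\mu}.
\]
This is a contradiction unless $S_\nu U_\mu=0$, that is, $\nu=(2,2)$ and $\dim U_\mu=1|1$. In that case $\mu_1>0>\mu_n$ shows that $4\mu-\alpha$ is a maximal weight of $V$ for both the first and the last simple root. This is also impossible.

\emph{Step 3: $\g=\osp(U)$ or $\spe(U)$.} If $\g=\osp(U)$ and $\nu$ is a column, then $V=\La^kU$ is an $\fsl(U)$-module, and Step 2 applies. Otherwise $|\nu|=2$, and $V$ is the only nontrivial composition factor of $S^2U$ or $\La^2U$. The modules $S^2U$, $\La^2U$ and $\g$ have the same nonzero $\s$-weights with the same multiplicities, since each $U_\xi$ with $\xi\neq0$ has superdimension zero. But $\g$ has at least two nontrivial $\s$-composition factors, as $\s$ is not an ideal. So $V$ is reducible.

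\emph{Step 4: $\bar\g=\psq(U)$.} As $w_0\le2$ and $V\neq U,U^*,\bar\g$, the highest weight of $V$ or $V^*$ is $(2,0,\dots,0)$ or $(2,1,0,\dots,0)$. The first module is $S^2U$, covered by Step 2. The second consists of two copies of $S_{(2,1)}U_\ev$. Here $|\mu|=0$ and $\rk\mu$ is odd, which forces $\rk\mu\ge3$. So $\dim U_\mu=b|b$ with $b\ge2$. For a simple root $\alpha$ not orthogonal to $\mu$,
\[
\dim V_{3\mu-\alpha}\ge2b^3>\tfrac43(b^3-b)=2\dim V_{3\mu}>0,
\]
a contradiction.
\end{proof}

\subsection{Cartan superalgebras}

\begin{proposition}\label{p:cartans}
$\s$ is not a Cartan superalgebra.
\end{proposition}
\begin{proof}
By Lemma \ref{l:heis}, $[\s^0,\s^0]$ acts nontrivially on $U_\ev$, so $m\ge5$ if $\g=\osp(m|2n)$. The element $x$ of Corollary \ref{c:cartan}(i) is nilpotent in the reductive algebra $\g_\ev$. The closure of its orbit contains the highest root vector of some simple ideal, and $V$ has width one for that ideal. By Lemma \ref{l:thin}, $V$ is $\La^kU$ or $S^k_0U$ with $k\ge2$, up to duality and parity.

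By Corollary \ref{c:cartan}(iv) we may assume that the largest eigenvalue of $h_0$ on $V$ is positive, with multiplicity $2^{N_0}$. Then the largest eigenvalue on $U$ is positive too. By Lemma \ref{l:heis}, its eigenspace $T$ has even and odd parts of dimension at least $2^{N_0-1}\ge2$. The top eigenspace of $V$ is $\La^kT$ or $S^kT$, whose dimension exceeds $\dim T\geq2^{N_0}$.
\end{proof}

\section{The general case}

We keep the assumption that $\g\ne\s$ is quasisimple.

\subsection{Inclusions in exceptional superalgebras}

\begin{proposition}\label{p:exc}
$\g$ is neither $\f{ag}(2)$ nor $\f{ab}(3)$.
\end{proposition}
\begin{proof}
Write $\g_\ev=\fsl(2)\oplus\f b$ and $\g_\od=\C^2\otimes M$. If $\s$ were not basic, the Levi factor of $\s_\ev$ would lie in $\f b$, so the Killing form of $\g$ would be nonzero on $\s$. Then $\s=H(2j)$, which is too large. So $\s$ is basic.

Let $2\delta$ be the root of $\fsl(2)$, $e$ its root vector, and $\theta$ the highest root of $\f b$. The two highest weights $\mu_1,\mu_2$ of $M$ satisfy $\mu_1+\mu_2=\theta$ and $(\mu_1,\mu_2)>0$, and $(\delta,\delta)=-(\mu_1,\mu_1)<0$. A nontrivial irreducible module has highest weight $\la=b\delta+\mu$ with $b\ge2$ \cite{K1}. The products $(\la,\delta-\mu_1)$ and $(\la-\delta+\mu_1,\delta-\mu_2)$ are negative. By \eqref{e:odd},
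\begin{equation}\label{e:exc}
(b-2)\delta+\mu+\theta\quad\text{is a weight.}
\end{equation}
So both widths of $V$ are at least two. By Lemma \ref{l:pol}, the $\g$-module $X\subset S^2\g$ generated by $R$ has neither $4\delta$ nor $2\theta$ as a weight.

Grade by the coefficient of $\delta$. No nonzero vector in $(S^2\g)^3=e\g^1$ is killed by $\g^1$, so $X^3=0$. If $X$ is nontrivial, $X^2$ is therefore nonzero and killed by $\g^1$. Now $(S^2\g)^2=e\g^0\oplus\La^2M$. An element $ex+\omega$ is killed by $\g^1$ only if $\omega\in\f{so}(M)$ is a fixed multiple of the action of $x$ on $M$. Hence $X^2\simeq\f b$, and $X$ has a singular vector of weight $2\delta+\theta$. By \eqref{e:exc}, $2\theta$ is a weight of $X$, a contradiction. So $R$ is $\g$-invariant, and $\s=R(\g^*)$ is an ideal of $\g$.
\end{proof}

\subsection{Inclusions in Cartan superalgebras}

\begin{proposition}\label{p:cartang}
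If $\bar\g$ is a Cartan superalgebra, the triple is in one of the lines $7$--$10$ of Table \ref{tab}. In these lines $\s$ is irreducible on $V$.
\end{proposition}
\begin{proof}
Put $\f k=\s\cap\g_0$. It contains $\s_\ev$. It is proper, since the odd part of $\g_0$ lies in a nilpotent ideal.

\emph{Step 1: $\s$ is $\widetilde S(n)$ or is graded as in \S\ref{s:prel}, and $\f k=\s_0$.}

If $\s=\psq(n)$, then $\f k=\s_\ev$, and we may assume $\s_\ev\subset\g^0$. Its Cartan subalgebra kills a subspace of $A$ of dimension $n-1$. Lemma \ref{l:heis} then contradicts \eqref{e:top}.

If $\s$ is basic and $\f k=\s_\ev$, the leading term of $R$ is a nonzero element of $\La^2A$ which kills $\gr V$. This contradicts Lemma \ref{l:heis}. So $\s_\od$ is reducible, and $\f k=\s_0$ for a suitable choice of the grading.

Let $\s=\spe(n)$. Products of $\binom n2$ elements of $\s^1$ kill $V$, since $V$ is not induced. If $\s^1\not\subset\f k$, then $N\ge\binom n2+3$, again contrary to Lemma \ref{l:heis}.

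Let $\s$ be Cartan in $n$ variables, and suppose $\s_1\not\subset\f k$. Every $\s^0$-constituent of $\s_\od$ has dimension at least $n$. So $\s_1$ contains $n$ elements independent in $A$. Corollary \ref{c:cartan}(ii) and Lemma \ref{l:heis} give $N\le n+1$, whence $\s=\f k+\s_1$. Then $\gr\f k$ contains $\s^{-1}$ and $[\s^{-1},\s^2]=\s^1$, which generate $\gr\s$. So $\f k=\s$, a contradiction.

\emph{Step 2: the inclusion is the standard one.} A module induced from $\g_0$ carries an action of $\La(N)$ normalized by $\g$. So by Lemma \ref{l:prim}, $V$ is not of this kind. Up to duality, $V^{\g_1}$ therefore contains a $\g^0$-submodule $V_0$ isomorphic to $S^kA$, or to $S^k_0A$ in the Hamiltonian case, with $k\ge1$. For simple $\g$ this is Proposition \ref{p:cartan}. For the Poisson superalgebra, apply that proposition to $\gr V$. If this gives a trivial $V_0$, replace it by $\g^{-1}V_0\simeq A$, which is also killed by $\g_1$.

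The algebra $\s_1$ is generated by odd elements of $\g_0$, so it lies in $\g_1$ and kills $V_0$. Hence $V_0$ is irreducible under $\s^0$, by \S\ref{s:prel} and Corollary \ref{c:cartan}(iii). The $k$-th powers of the vectors of $\s/\s_0\subset A$, isotropic ones in the Hamiltonian case, span a nonzero submodule. So $A=\s/\s_0$.

A transitive realization is determined by its stabilizer \cite{Bl,K1}, so we may assume that $\s\subset W(N)$ is the standard one. If $\s=\widetilde S(N)$, then $\g=W(N)$ by dimension. Otherwise $\s$ contains all the $\partial_i$. An invariant volume or symplectic form is then constant, so $\bar\g$ is the standard $W(N)$, $S(N)$ or $H(N)$. Moreover $\g=\bar\g$, because $\s^{-1}$ is abelian while linear Hamiltonians do not all Poisson commute.

\emph{Step 3: the list.} Suppose $[\s^0,\s^0]$ is $\fsl(A)$ or $\f{sp}(A)$. Then $\s$ is $\fsl(1|N)$, $\osp(2|N)$, $S(N)$ or $\widetilde S(N)$, and $\g=W(N)$. For the last two, Proposition \ref{p:cartan} gives the answer. For the first two, $(\Omega^k)^*$ is a Kac module of $\s$ and has at most two composition factors. So $Z_k$ is irreducible. We get lines 7 and 8.

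There remain $\s=H(N)$ with $N\ge4$, $\s=\psl(p|q)$ with $p,q\ge2$ and $N=pq\ge6$, and $\s=\spe(n)$ with $n\ge4$. For these, $S^kA$ is reducible when $k\ge2$.

Let $\g=W(N)$ or $S(N)$. Then $k=1$, and $V$ is a subquotient of $K(\C)=\La A$ which contains $\La^jA$ for $0<j<N$. For $\spe(n)$, the constituent $S_{(2,2,2)}E$ of $\La^3A$ does not occur in $S^2E\otimes\La^2A$, so $\s^1$ kills it. For $\psl(p|q)$, take the Levi subalgebra $\fsl(2|2)$ around the odd simple root. The product of its four root vectors in $A$ spans the trivial submodule of its own Kac module $K(\C)$. So it is a singular vector of $\s$ in $\La^4A$. In both cases $V$ is reducible. For $\s=H(N)\subset S(N)$, the module $Z_1$ is reducible and $Z_1'$ is the adjoint module. This is line 9.

Let $\g=H(N)$. Then $\s^0\subset\f{so}(A)$, which leaves only the known inclusion $\spe(4)\subset H(6)$ (see \cite{Sh}). Here $\s^{-1}=\g^{-1}$ and $\s^0=\g^0$. The module $P_1=\g$ is reducible.

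Let $k\ge2$ and let $T$ be the top eigenspace of $h_0$ in $V=P_k$. It has dimension $16$. The centralizer of $h_0$ in $\s$ is $\fsl(2|2)$, and the highest vector of $V_0=S_{(k,k)}E$ is singular for it. Its weight, shifted by $\rho$, takes the values $k-1,k,k,k+1$ on the odd coroots, up to sign. So it is typical, and $T$ is an irreducible Kac module of $\fsl(2|2)$.

Comparing largest eigenvalues of $h_0$ gives $P_k^*\simeq P_k$. Hence $V^{\g^{-1}}\simeq S^k_0A$, and this space meets $T$. A nonzero $\s$-submodule contains $V^{\g^{-1}}$, hence $T$, hence $V_0$, hence $\La(\g^{-1})V_0=V$. This is line 10.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $\g$ is not quasisimple, Propositions \ref{p:red} and \ref{p:tensor} give (IV). Let $\g$ be quasisimple and assume that (I) and (II) fail. We go through Kac's list for $\bar\g$.

The Cartan superalgebras are covered by Proposition \ref{p:cartang}. The exceptional and small ones are covered by Proposition \ref{p:exc} and Lemma \ref{l:small}. For the others, if $U$ is irreducible we use Lemma \ref{l:special} and Propositions \ref{p:basic}--\ref{p:cartans}.

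If $U$ is reducible, Proposition \ref{p:reducible} gives $\s\subset\f k=\osp(2r-1|2n)$ and $V=L_k$. If $\s\neq\f k$, apply the irreducible case to $(\s,\f k,V)$. No line of the table has $\f k$ in its second column, so $V$ is the tautological module of $\f k$. Comparing highest weights gives $r=n=k=1$ and $\g=\fsl(V)$, which is excluded. So $\s=\f k$, and we are in line 4.

The converse statements were proved along the way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:max}]
The module $V$ can be of $Q$-type only for $\psq(n)$, and then it is not self-dual by \S\ref{s:strange}. So $\f c$ is well defined. It is quasisimple, hence $N_{\f c}(\s)\neq\f c$. By Theorem \ref{t:main}, every proper subalgebra of $\f c$ containing $\s$ normalizes $\s$, unless some $\g$ from (III) or (IV) lies in $\f c$.

In (IV) we have $\f c=\fsq(V)$, while $\g$ generates $\End V$. So $\g\not\subset\f c$.

In (III), $\g\not\subset\f c$ exactly when $V$ is self-dual for $\s$ but not for $\g$. This happens in line 1, by \S\ref{s:prel}. It happens in line 4 if and only if $r$ is odd, since duality then changes the sign of $\mu_r$. It happens for $\widetilde S(N)$ acting on $Z_1$, where $Z_1$ is the orthogonal complement of the constants for the Berezin pairing.

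In lines 5, 6, 9 and 10, $V$ is self-dual for $\g$. In line 2 it is a Schur module, so it is not self-dual for $\s$. In the other cases of lines 3, 7 and 8, the spaces $V^{\s_1}$ and $(V^*)^{\s_1}$ have different dimensions, so again $V$ is not self-dual for $\s$.
\end{proof}

\begin{remark}\label{r:ind}
A finite dimensional module can only be induced from a subalgebra containing $\s_\ev$. If $\s_\od$ is irreducible, it therefore has the form $\La(\s_\od)\otimes M$. For basic $\s$ the Casimir element does not preserve $M$, and for $\psq(n)$ all weight spaces have dimension at least $2^{n-1}$. So such a module is never irreducible. Hence Theorems \ref{t:main} and \ref{t:max} apply to every nontrivial irreducible module of $\osp(m|2n)$ with $m\ne2$, $\osp(4|2;\alpha)$, $\f{ag}(2)$, $\f{ab}(3)$ and $\psq(n)$. For the other basic superalgebras, the induced irreducible modules are the typical ones \cite{K3}.
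\end{remark}

\end{document}
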